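\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kan}{Kan}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{frontmatter}

\title{Cyclic homology of Kantor doubles and universal central extensions of contact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

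\begin{abstract}
We compute the cyclic homology of the Kantor double of an arbitrary Jordan bracket, including its mixed part, in terms of differential forms. This determines the second cohomology of the derived algebra of $K(A:n)$ for every contact superalgebra $A$ and every $n\geq3$.

A second method gives the universal central extension for all $n\geq0$ under a sharp rank condition. It applies to every perfect Poisson superalgebra and to smooth affine symplectic and contact varieties. Nowhere vanishing brackets of vector type are also treated for all $n$.
\end{abstract}

\begin{keyword}
Jordan superalgebra \sep contact bracket \sep central extension \sep Poisson homology
\MSC[2020] 17B56 \sep 17B63 \sep 17B66 \sep 17B68 \sep 17C70
\end{keyword}

\end{frontmatter}

\section*{Introduction}

Let $A$ be an associative commutative superalgebra with a contact bracket, and let $G(n)$ be the Grassmann algebra on $n$ generators. The bracket extends to $A\otimes G(n)$ and makes it a Lie superalgebra $K(A:n)$, whose derived algebra we denote by $K'(A:n)$. When $A$ is the algebra of Laurent polynomials, one obtains superconformal algebras. Their central extensions were found by V. G. Kac and J. van de Leur \cite{KL}.

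For general $A$ and $n\geq 3$, C. Mart\'inez, E. Zelmanov and Z. Zhang \cite{MZZ}, building on S. Tan \cite{Tan} and B. Allison, G. Benkart, Y. Gao \cite{ABG}, reduced the problem to the cyclic homology of a Kantor double and split this homology into three summands. They computed it for Poisson superalgebras of the form $F[p,q]\otimes B$. The summand formed by the mixed cocycles was left undetermined, even for brackets of vector type. Their later paper \cite{MZZ2} studies finite presentability of the universal central extensions.

For $n=0$, brackets of vector type on even algebras are covered by the work of S. Skryabin \cite{Skr}. Continuous central extensions were classified by B. Janssens and C. Vizman \cite{JV} for symplectic manifolds, and by A. Fotiadis, S. Haller, B. Janssens and C. Vizman \cite{FHJV} for contact manifolds. The extension of \cite{JV} was constructed for a class of Poisson manifolds in \cite{JRV}.

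\medskip

We attach to $A$ a family of spaces $\cH_w(A)$, $w\in\frac12\mathbb Z$. They are the weight components of the first Poisson homology, modulo exact forms, of the Poissonization of $A$. Sections 1 and 2 contain the definitions.

In Section 3 we compute the cyclic homology of every Kantor double. It follows that, with no assumption on $A$,
$$H^2(K'(A:n))\cong\big(\cH_{2-n/2}(A)\oplus E_n(A)\big)^*,\qquad n\geq3,$$
where $E_3(A)$ and $E_4(A)$ are explicit quotients of $\Omega^1_A$ and of $A$, and $E_n(A)=0$ for $n\geq5$.

The main result is proved in Section 4, without Jordan theory. It says that $H^2(K'(A:n))\cong\cH_{2-n/2}(A)^*$ for all $n\geq0$ such that $\rho(A)+n\geq5$, where $\rho(A)$ is the effective rank of the bracket (Definition \ref{def:rank}). The number $5$ cannot be lowered.

Sections 5 and 6 are applications. We show that the universal central extension of any perfect Poisson superalgebra is $\Omega^1_A/\delta\Omega^2_A$, and we evaluate $H^2$ for symplectic and contact varieties and for nowhere vanishing brackets of vector type. In particular, $H^2(K'(A:n))$ is obtained for all $n\geq0$ whenever $A=A_{\bar0}$ is a simple contact algebra. The range $n\leq2$, $\rho(A)+n\leq4$ is settled here only for the brackets of Section 6.

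The ground field $F$ has characteristic zero and contains $\sqrt{-1}$. Associative and Jordan superalgebras are unital. Multilinear identities are written for even arguments, apart from the odd symbols $\xi,\zeta,v$, and the general case follows by the sign rule. Isomorphisms of vector spaces need not preserve parity.

\section{Preliminaries (Lie and Jordan superalgebras)}

A $2$-\textit{cocycle} of a Lie superalgebra $L$ is a skew-symmetric bilinear map such that $([a,b]\,|\,c)+([b,c]\,|\,a)+([c,a]\,|\,b)=0$. It may take values in any superspace, and we often view it as a linear map on $L\otimes L$. The scalar cocycles modulo the coboundaries $\lambda([a,b])$, $\lambda\in L^*$, form the space $H^2(L)$.

Suppose that $L$ is perfect. Its universal central extension $\widehat L$ is the quotient of $\Lambda^2L$ by the span of the elements $[a,b]\wedge c+[b,c]\wedge a+[c,a]\wedge b$. The projection $g\mapsto\bar g$ to $L$ is induced by the bracket, $[g,h]=\bar g\wedge\bar h$, and $H^2(L)$ is dual to the kernel of the projection. The superalgebra $\operatorname{Der}L$ acts on $\widehat L$ by derivations, and $\ad\bar g$ acts as $\ad g$. See \cite{Neh}.

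\vspace{0.8em}

A \textit{cyclic cocycle} of a Jordan superalgebra $J$ is a skew-symmetric bilinear form with $(xy\,|\,z)+(yz\,|\,x)+(zx\,|\,y)=0$. Let $C(J)$ be the space of such forms. A cyclic cocycle is a \textit{coboundary} if $(x\,|\,y)$ is a linear function of the commutator of the multiplication operators by $x$ and $y$. The quotient of $C(J)$ by the coboundaries is the \textit{cyclic homology} $HC(J)$.

\begin{proposition}[\cite{ABG,MZZ}]\label{prop:TKK}
Let $\fs\cong\mathfrak{sl}(2)$ carry a nonzero invariant form $(\;,\;)$. Let $L=(\fs\otimes J)\oplus\mathcal D$ be a Lie superalgebra in which $\mathcal D$ centralizes $\fs\otimes1$,
$$[e\otimes x,\tilde e\otimes y]=[e,\tilde e]\otimes xy+(e,\tilde e)\,\kappa(x,y),$$
and the elements $\kappa(x,y)$ span $\mathcal D$. Then $L$ is perfect. Every cyclic cocycle of $J$ gives a $2$-cocycle of $L$ with $(e\otimes x\,|\,\tilde e\otimes y)=(e,\tilde e)(x\,|\,y)$, and
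$$H^2(L)\cong C(J)/\{\lambda\circ\kappa\mid\lambda\in\mathcal D^*\}.$$
\end{proposition}

If the center $Z$ of $L$ is zero, then $L$ is the reduced Tits--Kantor--Koecher superalgebra of $J$, and this is \cite[Theorem 1]{MZZ}. In general $L$ is a perfect central extension of $L/Z$. Hence $H^2(L)$ is the quotient of $H^2(L/Z)$ by the classes coming from $Z^*$, and these are represented by the forms $\lambda\circ\kappa$.

\section{Brackets}

\subsection{Contact brackets}

A Lie bracket on an associative commutative superalgebra $A$ is a \textit{contact bracket} if $D(a)=a'=[a,1]$ is a derivation and $[ab,c]=a[b,c]+[a,c]b+abc'$. Then
$$\pi(a,b)=[a,b]-a'b+ab'$$
is a derivation in each argument, and $\pi(a,b)'=\pi(a',b)+\pi(a,b')$. The bracket is \textit{Poisson} if $D=0$, and \textit{of vector type} if $\pi=0$. We write $A'=D(A)$, and $Z(A)$ for the center of the Lie superalgebra $A$.

The \textit{Poissonization} of $A$ (A. Lichnerowicz \cite{Lic}) is the superalgebra $P=\bigoplus_{\lambda\in\frac12\mathbb Z}P_\lambda$, $P_\lambda=At^\lambda$, with the Poisson bracket
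\begin{equation}\label{eq:P}
\{at^\lambda,bt^\mu\}=\big(\pi(a,b)+\mu a'b-\lambda ab'\big)t^{\lambda+\mu-1}.
\end{equation}
We call $\lambda$ the \textit{weight} and identify the Lie superalgebra $A$ with $P_1$.

Adjoin to $P$ odd variables $\zeta_1,\dots,\zeta_n$ of weight $\frac12$, with $\{\zeta_i,\zeta_j\}=\delta_{ij}$ and $\{P,\zeta_i\}=0$. The elements $\xi_i=\zeta_it^{-1/2}$ generate a Grassmann algebra $G(n)$, and $P[\zeta_1,\dots,\zeta_n]$ is the Poissonization of a contact bracket on $A\otimes G(n)$. This is the bracket of \cite[Lemma 8]{MZZ}, and it defines $K(A:n)$.

\begin{definition}\label{def:rank}
Let $\fp$ be a maximal ideal of $A$. Put $\rho_\fp=\infty$ if $\pi(A_{\bar0},A_{\bar0})\not\subseteq\fp$. Otherwise let $\rho_\fp$ be the supremum of all $r\geq0$ for which there are odd elements $x_1,\dots,x_r$ with $\det(\pi(x_i,x_j))\notin\fp$. The effective rank of $A$ is $\rho(A)=\min_\fp\rho_\fp$.
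\end{definition}

Modulo a maximal ideal of $A\otimes G(n)$, the $\xi_i$ are orthonormal with respect to $\pi$ and orthogonal to $A$. Hence
\begin{equation}\label{eq:rank}
\rho(A\otimes G(n))=\rho(A)+n.
\end{equation}

\subsection{Differential forms}

Let $\Omega^i_A$ and $\Omega^i$ be the modules of K\"ahler $i$-forms of $A$ and of $P$, and let $\Omega^i_w$ be the component of $\Omega^i$ of weight $w$. With $\tau=dt/t$ we have $\Omega^1_w=t^w(\Omega^1_A\oplus A\tau)$. The differential of J.-L. Koszul \cite{Kos} and J.-L. Brylinski \cite{Bry} is given in low degrees by $\delta(f\,dg)=\{f,g\}$ and
\begin{equation}\label{eq:delta}
\delta(f\,dg\,dh)=\{f,g\}dh+\{g,h\}df+\{h,f\}dg-d(f\{g,h\}).
\end{equation}
It lowers the weight by $1$, and $\delta^2=0$, $\delta(dP)=0$.

\begin{definition}
Put $\cB_w=dP_w+\delta\Omega^2_{w+1}$,
$$Q_w(A)=\Omega^1_w/\cB_w,\qquad\cH_w(A)=\Ker\big(\delta:Q_w(A)\to P_{w-1}\big).$$
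\end{definition}

Throughout, $I$ denotes the kernel of the multiplication $A\otimes A\to A$.

\begin{lemma}\label{lem:forms}
(1) If $\mu\neq0$, then $a\otimes b\mapsto at^\lambda d(bt^\mu)$ identifies $(A\otimes A)/I^2$ with $\Omega^1_{\lambda+\mu}$. If $w\neq0$, then $\Omega^1_w=t^w\Omega^1_A\oplus dP_w$.

(2) Let $\lambda+\mu+\nu=w+1$ and $\mu,\nu\neq0$. Then $\cB_w$ is spanned by $dP_w$ and the forms $\{f,g\}dh+\{g,h\}df+\{h,f\}dg$ with $f\in P_\lambda$, $g\in P_\mu$, $h\in P_\nu$.
\end{lemma}
\begin{proof}
We have $at^\lambda d(bt^\mu)=t^{\lambda+\mu}(a\,db+\mu ab\,\tau)$, and $a\otimes b\mapsto(a\,db,ab)$ identifies $(A\otimes A)/I^2$ with $\Omega^1_A\oplus A$. This gives (1). Consequently each of $dP_\mu$, $dP_\nu$ generates the $P$-module $\Omega^1$. So the forms $f\,dg\,dh$ span $\Omega^2_{w+1}$, and (2) follows from \eqref{eq:delta}.
\end{proof}

Put $\theta(a,b)=at\,d(bt)$. Then $\delta\theta(a,b)=[a,b]$, so the bracket vanishes on $I^2$. By Lemma \ref{lem:forms}, \textit{the $2$-cocycles of $A$ that vanish on $I^2$ are exactly the maps $\phi\circ\theta$, where $\phi$ is a linear map on $Q_2(A)$}. In particular, the bracket
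$$[\alpha,\beta]=\theta(\delta\alpha,\delta\beta)$$
makes $Q_2(A)$ a central extension of $[A,A]$ with kernel $\cH_2(A)$. This bracket is modeled on the one in \cite{JV}.

\vspace{0.8em}

An even form $\eta\in\Omega^1_1$ defines a weight preserving operator $T$ on $P$ and on $\Omega^1$:
\begin{equation}\label{eq:T}
Tf=\delta(f\eta),\qquad T\alpha=\delta(\eta\alpha)+(\delta\alpha)\eta.
\end{equation}
Clearly $\delta T=T\delta$. If $\eta=x\,dy$, where $x,y$ have the same parity, then
\begin{equation}\label{eq:Tformula}
\begin{aligned}
Tf&=\{x,y\}f-x\{y,f\},\\
T(f\,dg)&=(Tf)\,dg+f\{g,x\}\,dy-fx\,d\{y,g\}.
\end{aligned}
\end{equation}
These formulas hold as written for all parities.

\begin{lemma}\label{lem:shift}
$\cH_w(A\otimes G(n))\cong\cH_{w-n/2}(A)$.
\end{lemma}
\begin{proof}
It is enough to take $n=1$. Grade the forms of $P[\zeta]$ by $a-b$, where $a$ is the degree in $\zeta$ and $b$ is the degree in $d\zeta$. The differential $\delta$ preserves this grading, and the summand with $a-b=1$ is $\zeta\Omega^\bullet$, a copy of the complex of $P$. For $\eta=\zeta\,d\zeta$, formula \eqref{eq:Tformula} shows that $T$ is multiplication by $1-a+b$. By \eqref{eq:T}, every $1$-cycle in any other summand is therefore a boundary. So $\alpha\mapsto\zeta\alpha$ is an isomorphism on first homology. For $f\in P$, the form $df$ is a boundary in the complex of $P[\zeta]$, and $d(\zeta f)$ is homologous to $\zeta\,df$. Hence the isomorphism matches the classes of exact forms.
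\end{proof}

\section{Cyclic homology of Kantor doubles}

Let $A$ be a contact superalgebra and put
$$\langle a,b\rangle=\{at^{1/2},bt^{1/2}\}=\pi(a,b)+\tfrac12(a'b-ab').$$
The \textit{Kantor double} $J=\Kan(A)=A+Av$, where $v$ is odd, $a(bv)=(ab)v$ and $(av)(bv)=\langle a,b\rangle$, is a Jordan superalgebra. By N. Cantarini and V. Kac \cite{CK}, every Jordan bracket arises in this way.

We recall the results of \cite[Section 4]{MZZ}; the derivation denoted there by a prime is one half of ours. A cyclic cocycle of $J$ is the sum of a \textit{mixed} cocycle, which vanishes on $A\times A$ and $Av\times Av$, and a cocycle that vanishes on $A\times Av$. The cocycles of the second kind are given by
\begin{equation}\label{eq:even}
(av\,|\,bv)=\lambda(ab)+\tfrac12(a'\,|\,b),
\end{equation}
where $\lambda\in A^*$ is arbitrary and the restriction to $A$ is any cyclic cocycle with
\begin{equation}\label{eq:br}
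2(\langle a,b\rangle\,|\,c)=(a'\,|\,bc)-(b'\,|\,ac).
\end{equation}
These restrictions form the space $C_{br}(A)$ of \textit{bracket cyclic cocycles}. By \cite[Theorem 2]{MZZ},
\begin{equation}\label{eq:MZZ}
HC(J)\cong Z(A)^*\oplus C_{br}(A)\oplus HC_M(J),
\end{equation}
where $HC_M(J)$ consists of the classes of mixed cocycles. (In terms of the contact bracket, the Poisson center of \cite{MZZ} is $Z(A)$.)

\subsection{Mixed cocycles}

\begin{lemma}\label{lem:mixed}
The formula $(a\,|\,bv)=\phi(bt^{1/2}da)$ identifies the mixed cocycles with the functionals $\phi\in Q_{1/2}(A)^*$. The cocycle is a coboundary if and only if $\phi$ vanishes on $\cH_{1/2}(A)$. Thus $HC_M(J)\cong\cH_{1/2}(A)^*$.
\end{lemma}
\begin{proof}
The cyclic identity for $a,b,cv$ reads $(ab\,|\,cv)=(a\,|\,bcv)+(b\,|\,acv)$. It says that the form comes from a functional $\phi$ on $t^{1/2}\Omega^1_A\cong\Omega^1_{1/2}/dP_{1/2}$. The only other condition is the identity for $av,bv,cv$. It says that $\phi$ vanishes on $h\,d\{f,g\}+f\,d\{g,h\}+g\,d\{h,f\}$ for all $f,g,h\in P_{1/2}$. By Lemma \ref{lem:forms}(2), this means that $\phi(\cB_{1/2})=0$.

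By \cite[Lemma 12]{MZZ}, the cocycle is a coboundary exactly when $(a\,|\,bv)$ is a linear function of $\langle a,b\rangle+a\langle b,1\rangle=\pi(a,b)+\frac12a'b$. By \eqref{eq:P}, this element equals $-t^{1/2}\delta(bt^{1/2}da)$.
\end{proof}

\subsection{Bracket cyclic cocycles}

\begin{definition}
Put $E_n(A)=0$ for $n\geq5$, and
\begin{align*}
E_3(A)&=\Omega^1_A\big/\big(dA+\operatorname{span}\{2\pi(a,b)\,dc-c(a'db-b'da)\mid a,b,c\in A\}\big),\\
E_4(A)&=A\big/\big(A'+A\pi(A,A)\big).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:br}
$C_{br}(A\otimes G(m))\cong E_{m+3}(A)^*$ for all $m\geq0$.
\end{lemma}
\begin{proof}
The cyclic cocycles of $A$ are the forms $\phi(a\,db)$ with $\phi\in(\Omega^1_A/dA)^*$. Substitution in \eqref{eq:br} settles the case $m=0$.

Let $m=1$. We have $\xi'=0$, $\langle a\xi,b\xi\rangle=ab$ and $\langle a,b\xi\rangle=(\pi(a,b)-\frac12ab')\xi$. Since $a\xi\,d(b\xi)=ab\,\xi\,d\xi$, every cyclic cocycle satisfies $(a\xi\,|\,b\xi)=\mu(ab)$ for some $\mu\in A^*$. For the triples $(a\xi,b\xi,c\xi)$, $(a\xi,b\xi,c)$ and $(a,b\xi,c\xi)$, condition \eqref{eq:br} becomes
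$$(ab\,|\,c\xi)=0,\qquad2(ab\,|\,c)=\mu((ab)'c),\qquad\mu(\pi(a,b)c)=0.$$
So $\mu$ determines the cocycle. Taking $c=1$ gives $\mu(A')=0$, hence $\mu\in E_4(A)^*$. Conversely, for $\mu\in E_4(A)^*$ these formulas define a cyclic cocycle, because $\mu(A')=0$. Condition \eqref{eq:br} is trivial for triples containing one $\xi$. For $a,b,c\in A$ it reduces to $\mu(\pi(a,b)'c)=0$, which holds since $\pi(a,b)'\in\pi(A,A)$.

For $m\geq2$, apply the case $m=1$ to $A\otimes G(m-1)$, where $\pi(\xi_1,\xi_1)=1$.
\end{proof}

\subsection{Section summary}

A central element of $A\otimes G(m)$ commutes with all $\xi_i$, so it lies in $A$. Conversely, an element of $Z(A)t$ is central in $P$. Thus $Z(A\otimes G(m))=Z(A)$, and \eqref{eq:MZZ} together with Lemmas \ref{lem:shift}, \ref{lem:mixed} and \ref{lem:br} gives the following result.

\begin{theorem}\label{thm:Kan}
For every contact superalgebra $A$ and every $m\geq0$,
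$$HC(\Kan(A\otimes G(m)))\cong\big(Z(A)\oplus E_{m+3}(A)\oplus\cH_{(1-m)/2}(A)\big)^*.$$
The last summand is the mixed part.
\end{theorem}

\begin{theorem}\label{thm:n3}
For every contact superalgebra $A$ and every $n\geq3$, the Lie superalgebra $K'(A:n)$ is perfect and
$$H^2(K'(A:n))\cong\big(\cH_{2-n/2}(A)\oplus E_n(A)\big)^*.$$
\end{theorem}
\begin{proof}
Let $n=3$. The elements $e_1=\zeta_3\zeta_2$, $e_2=\zeta_1\zeta_3$, $e_3=\zeta_2\zeta_1$ span a subalgebra $\fs\cong\mathfrak{sl}(2)$. Embed $\fs\otimes J$ in $K(A:3)$ by $e_i\otimes a\mapsto ae_i$ and $e_i\otimes av\mapsto\sqrt{-1}\,at^{1/2}\zeta_i$. The bracket then has the form required in Proposition \ref{prop:TKK}, with $(e_i,e_j)=\delta_{ij}$ and
$$\kappa(a,b)=0,\quad\kappa(av,bv)=-abt,\quad\kappa(a,bv)=\sqrt{-1}\,\{a,bt^{1/2}\}\zeta_3\zeta_2\zeta_1.$$
The coefficient of $\zeta_3\zeta_2\zeta_1$ in any commutator lies in $\delta\Omega^1_{1/2}$, which equals $\{P_0,P_{1/2}\}$ by Lemma \ref{lem:forms}(1). Hence $K'(A:3)=(\fs\otimes J)\oplus\kappa(J,J)$.

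The forms $\lambda\circ\kappa$ are spanned by the cocycles \eqref{eq:even} that vanish on $A\times A$ and by the mixed cocycles for which $\phi$ factors through $\delta$. Therefore $H^2(K'(A:3))\cong C_{br}(A)\oplus\cH_{1/2}(A)^*$. For general $n$, apply this to $A\otimes G(n-3)$ and use Lemmas \ref{lem:shift} and \ref{lem:br}.
\end{proof}

Perfectness in Theorem \ref{thm:n3} is also proved in \cite[Theorem A]{MZZ2}.

\section{Brackets of effective rank at least five}

\begin{theorem}\label{thm:main}
Let $A$ be a contact superalgebra, let $n\geq0$, and suppose that $\rho(A)+n\geq5$. Then $K'(A:n)$ is perfect, and its universal central extension is $Q_2(A\otimes G(n))$. In particular,
$$H^2(K'(A:n))\cong\cH_{2-n/2}(A)^*.$$
\end{theorem}

The hypothesis holds for all $n\geq0$ if $1\in A_{\bar0}\,\pi(A_{\bar0},A_{\bar0})$. Example \ref{ex:Laurent} shows that the bound is sharp.

By \eqref{eq:rank} and Lemma \ref{lem:shift}, we may replace $A$ by $A\otimes G(n)$. \textit{For the rest of this section, $n=0$, $\rho(A)\geq5$ and $\fa=[A,A]$.}

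We must show that every cocycle of $\fa$ is the restriction of a cocycle of $A$ that vanishes on $I^2$. On a manifold, one begins by writing a function as a sum of commutators with controlled supports \cite{JV,FHJV}. We borrow this idea, with powers of $I$ in place of supports.

\subsection{Extension of scalars}\label{sec:scalars}

Let $k$ be a second copy of $A$, used as a ring of scalars. Then $R=A\otimes k$ is a contact superalgebra over $k$, with $[a\otimes f,b\otimes g]=[a,b]\otimes fg$. Let $\eps:R\to k$ be the multiplication. In this role its kernel $I$ will be denoted by $\fm$, so that $R=k\oplus\fm$. Extend $d,\delta,\theta$ by $k$-linearity and put
$$\Omega=\Omega^1_2\otimes k,\quad\cB=\cB_2\otimes k,\quad\fn=\fa\otimes k=\delta\Omega,\quad\fn_j=\fn\cap\fm^j.$$

Let $\cF^j$ be the span of all forms $f_0\,df_1\cdots df_i$, $i\geq0$, where $f_s\in\fm^{j_s}(P\otimes k)$ and $\sum j_s\geq j$. This filtration is multiplicative, $d\cF^j\subseteq\cF^j$ and $\delta\cF^j\subseteq\cF^{j-2}$. We write $\cF^j\Omega=\cF^j\cap\Omega$. Note that $\cF^{j+1}\Omega\subseteq\fm^j\Omega$.

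Lemmas \ref{lem:exact} and \ref{lem:graded} below assert inclusions between $k$-modules whose formation commutes with localization. In this subsection we may therefore replace $k$ by its localization at a maximal ideal.

The module $V=\fm t^{1/2}$ carries the $k$-bilinear form $\eps\{\;,\;\}$. Its value on $(a\otimes1-1\otimes a)t^{1/2}$ and $(b\otimes1-1\otimes b)t^{1/2}$ is $\pi(a,b)$. A nondegenerate symmetric form over the local ring $k_{\bar0}$ can be diagonalized. Since $\rho(A)\geq5$, we can thus make one of the following choices.
\begin{itemize}
\item[(E)] Even elements $p,q\in V$ with $\eps\{p,q\}=1$. Put $\eta=p\,dq-q\,dp$.
\item[(O)] Pairwise orthogonal odd elements $\zeta_1,\dots,\zeta_5\in V$ such that all $c_i=\eps\{\zeta_i,\zeta_i\}$ are invertible. Put $\eta=\sum c_i^{-1}\zeta_i\,d\zeta_i$.
\end{itemize}
Call the chosen elements \textit{special}, and let $T$ be the operator \eqref{eq:T}. The module $V$ is the direct sum of the span of the special elements and its orthogonal complement $V^\perp$. A \textit{monomial of degree} $j$ is a product
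$$t^\lambda u_1\cdots u_j,\qquad t^\lambda u_1\cdots u_j\tau\qquad\text{or}\qquad t^\lambda u_1\cdots u_{j-1}\,du_j,$$
in which each $u_i$ is special or is a homogeneous element of $V^\perp$. Modulo $\cF^{j+1}$, these monomials span the functions and $1$-forms in $\cF^j$ over $k$.

\begin{lemma}\label{lem:eigen}
The operator $T$ preserves the filtration. Suppose that a monomial of degree $j$ has $a$ undifferentiated and $b\leq1$ differentiated special factors. Modulo $\cF^{j+1}$, it is an eigenvector of $T$, with eigenvalue $2+a-b$ in case (E) and $5-a+b$ in case (O).
\end{lemma}
\begin{proof}
The first claim holds because $\eta\in\cF^2$. The function $\delta\eta$ is congruent to $2$, respectively $5$, modulo $\fm$. By \eqref{eq:Tformula}, the operator $T-\delta\eta$ satisfies the Leibniz rule and sends $t^\lambda$ and $\tau$ into $\cF^1$. For $y,u\in V$ we have $\{y,u\}\in\eps\{y,u\}+\fm$ and $d\{y,u\}\in\cF^1$. So, modulo $\cF^2$, this operator kills $u$ and $du$ when $u\in V^\perp$. For special $u$ it acts by $u\mapsto u$, $du\mapsto-du$ in case (E), and with the opposite signs in case (O).
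\end{proof}

A nonzero monomial thus has eigenvalue $0$ only in case (O), when it contains $\zeta_1\cdots\zeta_5$ and $b=0$.

\begin{lemma}\label{lem:exact}
(1) $R=\fn+\fm^5$.

(2) Let $j\leq4$. If $\alpha\in\Omega$ and $\delta\alpha\in\fm^j$, then $\alpha\in\cF^{j+2}\Omega+\cB$.
\end{lemma}
\begin{proof}
(1) The operator $T$ is invertible on $R/\fm^5$, and $TR\subseteq\fn$.

(2) The module $Y=\{\alpha\in\Omega\mid\delta\alpha\in\fm^j\}$ is $T$-invariant, and $TY\subseteq\cF^{j+2}\Omega+\cB$ by \eqref{eq:T}. It suffices to show that, for $i\leq j+1$, every $\alpha\in Y\cap\cF^i$ is congruent modulo $TY+\cB$ to an element of $Y\cap\cF^{i+1}$.

Choose a polynomial $h$ with $h(0)=1$ that vanishes at all nonzero eigenvalues of monomials of degree $i$. Then $h(T)\alpha\in Y$ and $h(T)\alpha\equiv\alpha\bmod TY$. If $i\leq4$, or in case (E), we have $h(T)\alpha\in\cF^{i+1}$.

Let $i=5$ in case (O), and put $f=t^{-1/2}\zeta_1\cdots\zeta_5$. Modulo $\cF^6$ we have $h(T)\alpha\equiv cf\tau$ for some $c\in k$, and $h(T)df\equiv-\frac12f\tau$. Since $df\in\cB\subseteq Y$, the element $h(T)(\alpha+2c\,df)$ is as required.
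\end{proof}

\begin{lemma}\label{lem:graded}
If $j\in\{2,3\}$ and $s\geq2j$, then $\cF^s\Omega\subseteq\theta(\fn_j,\fn_j)+\cB+\cF^{s+1}\Omega$.
\end{lemma}
\begin{proof}
We write $\equiv$ for congruence modulo the right hand side. Take a monomial $f=t^{2-s/2}u_1\cdots u_s$, and let $\omega_i$ be the product obtained by replacing $u_i$ with $du_i$. We must show that $f\tau\equiv0$ and $\omega_i\equiv0$ for all $i$. In case (O) we may assume that at most six factors are special, since otherwise all these forms are zero. We proceed in steps.
\begin{enumerate}
\item Let $\alpha\in\Omega$ be a monomial of degree $s$ with nonzero eigenvalue and with $\delta\alpha\in\cF^{s-1}$. Then $T\alpha\equiv0$ by \eqref{eq:T}, so $\alpha\equiv0$. Since $\delta(f\tau)=\{ft^{-1},t\}\in\cF^{s-1}$, we get $f\tau\equiv0$ unless, after reordering, $u_i=\zeta_i$ for $i\leq5$ and $u_i\in V^\perp$ for $i>5$. In that situation $\omega_1$ has eigenvalue $2$, and $\delta\omega_1\in\cF^{s-1}$ by orthogonality. So $\omega_1\equiv0$.

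\item For $S\subseteq\{1,\dots,s\}$ put $g_S=t^{1-|S|/2}\prod_{i\in S}u_i$. If $g_S$ has nonzero eigenvalue, then $g_S\in\fn_{|S|}+\fm^{|S|+1}$, because $Tg_S\in\fn$. Suppose that $S$ and its complement $\bar S$ both have at least $j$ elements, and that $g_S$, $g_{\bar S}$ have nonzero eigenvalues. Then $g_{\bar S}\,dg_S\equiv0$, that is,
\begin{equation}\label{eq:S}
\sum_{i\in S}\omega_i+\Big(1-\frac{|S|}2\Big)f\tau\equiv0.
\end{equation}

\item Let $s\geq6$ and $i_1\neq i_2$. Choose two further indices $l_1,l_2$. In case (O) choose them so that at most four of the remaining $s-2$ factors are special. Then \eqref{eq:S} holds for $\{i_1,l_1,l_2\}$ and for $\{i_2,l_1,l_2\}$. So all $\omega_i$ are congruent, and $f\tau\equiv6\omega_i$. By Step 1, all these forms are $\equiv0$.

\item Let $j=2$ and $s\in\{4,5\}$. Then \eqref{eq:S} holds whenever $2\leq|S|\leq s-2$. The two-element sets give $\omega_i\equiv0$ for all $i$. Finally, $f\tau\equiv0$ follows from Step 1 if $s=4$, and from a three-element set if $s=5$.\qedhere
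\end{enumerate}
\end{proof}

\subsection{Commutators}

From now on $k=A$ again. Tensor products of $k$-modules are taken over $k$. Let $\cI$ be the kernel of the multiplication $R\otimes R\to R$. It is obtained from $I$ by extension of scalars.

\begin{lemma}\label{lem:deep}
$\theta(\fn,\fn)=\Omega$ and $\fm^{13}\Omega\subseteq\theta(\fn_3,\fn_3)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:exact}(1) says that, over $F$,
\begin{equation}\label{eq:dense}
A\otimes A=\fa\otimes A+I^5.
\end{equation}
By symmetry and extension of scalars, $R\otimes R=\fn\otimes R+\cI^5=R\otimes\fn+\cI^5$.

Since $\delta$ is a differential operator of order one, it lowers powers of an ideal by at most one. The same is true of $\delta\otimes1$ and $1\otimes\delta$. Hence the map
$$\Psi:R\otimes\Omega\to\Omega,\qquad x\otimes\beta\mapsto\theta(x,\delta\beta),$$
vanishes on $M=\cI^3(R\otimes\Omega)$. It is $R$-linear in $x$, and it is onto because $\theta(R,\fn)=\Omega$. Moreover, $R\otimes\Omega=\fn\otimes\Omega+M$. Applying $\Psi$ gives the first claim.

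For the second claim, we use the following inclusions modulo $M$:
$$\fm^{13}\otimes\Omega\;\subseteq\;R\otimes\fm^{11}\Omega\;\subseteq\;\delta\Omega\otimes\fm^{11}\Omega\;\subseteq\;\delta(\fm^4\Omega)\otimes\fm^4\Omega.$$
The first holds because $\fm\otimes R\subseteq R\otimes\fm+\cI$. The second is obtained by multiplying $R\otimes\Omega=\fn\otimes\Omega+M$ by $1\otimes\fm^{11}$. For the third, $R\otimes\fm^7\subseteq\fm^4\otimes R+\cI^4$ gives
$$\Omega\otimes\fm^{11}\Omega\subseteq\fm^4\Omega\otimes\fm^4\Omega+\cI^4(\Omega\otimes\Omega),$$
and we apply $\delta\otimes1$. Now apply $\Psi$ and note that $\delta(\fm^4\Omega)\subseteq\fn_3$.
\end{proof}

The first claim shows that $\theta(\fa,\fa)=\Omega^1_2$. So $Q_2(A)$ and $\fa$ are perfect. Lemmas \ref{lem:graded} and \ref{lem:deep} together give
\begin{equation}\label{eq:Ftheta}
\cF^{2j}\Omega\subseteq\theta(\fn_j,\fn_j)+\cB,\qquad j=2,3.
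\end{equation}
Applying $\delta$ and using Lemma \ref{lem:exact}(2), we obtain
\begin{equation}\label{eq:comm}
\fn_2=[\fn_2,\fn_2],\qquad\fn_4=[\fn_3,\fn_3].
\end{equation}

\begin{lemma}\label{lem:order}
Let $\varphi$ be a $2$-cocycle of $A$, viewed as a linear map on $R$.

(1) Whatever the effective rank, $\varphi$ vanishes on $[\fm^2,\fm^2]$.

(2) If $\rho(A)\geq5$ and $\varphi$ vanishes on $I^5$, then it vanishes on $I^2$.
\end{lemma}
\begin{proof}
Let $x=\sum a_i\otimes f_i$ and $y=\sum b_l\otimes h_l$ lie in $\fm^2=I^2$. By the cocycle identity,
$$\varphi([x,y])=\sum_i\varphi\Big(a_i,\sum_l[b_l,f_ih_l]\Big)-\sum_l\varphi\Big(b_l,\sum_i[a_i,f_ih_l]\Big).$$
The inner sums are zero, since the bracket vanishes on $I^2$. This proves (1). Part (2) follows, because $\fm^2=\fn_2+\fm^5=[\fn_2,\fn_2]+\fm^5$.
\end{proof}

\subsection{The universal central extension}

Let $\fg=\widehat\fa\otimes_Fk$. This is a perfect central extension of $\fn$. Let $\fg_j$ be the preimage of $\fn_j$. By Lemma \ref{lem:exact}(1), $\fg/\fg_j=R/\fm^j$ for $j\leq5$.

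\begin{lemma}\label{lem:g2}
$\fg_2=[\fg_2,\fg_2]$.
\end{lemma}
\begin{proof}
Put $N=[\fg_2,\fg_2]\subseteq\fg_2$. By \eqref{eq:comm}, $\fg_4$ is the sum of $[\fg_3,\fg_3]$ and a central subspace. Since $[\fg,\fg_3]\subseteq\fg_2$, the Jacobi identity gives $[\fg,\fg_4]\subseteq N$. The bracket of $\fg$ therefore induces a skew-symmetric $k$-bilinear map
$$\varphi:R\times R\to R/\fm^4\times R/\fm^4\to\fg/N,$$
whose values span $\fg/N$.

The cocycle identity for $\varphi$ holds on $\fn$, and its terms depend only on the arguments modulo $\fm^5$. So it holds on $R$. The map $\varphi$ vanishes on $\fm^2\times\fm^2$ and on $\fm^4\times R$. As $\cI\subseteq\fm\otimes R+R\otimes\fm$, it vanishes on $\cI^5$. By Lemma \ref{lem:order}(2), applied to its restriction to $A\times A$, it vanishes on $\cI^2$.

Thus $\varphi=\phi\circ\theta$ for a surjection $\phi:\Omega\to\fg/N$ with $\phi(\cB)=0$. By \eqref{eq:Ftheta}, $\phi$ also vanishes on $\cF^4\Omega$. The composite of $\phi$ with $\fg/N\to\fg/\fg_2=R/\fm^2$ is induced by $\delta$, so its kernel is $\cF^4\Omega+\cB$ by Lemma \ref{lem:exact}(2). Hence $\fg/N\to\fg/\fg_2$ is injective.
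\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Lie superalgebra $A$ acts by derivations on $\fa$, hence on $\widehat\fa$. Write this action on the right, as $[g,a]$, and define $\Phi:\fg\to\widehat\fa$ by $\Phi(g\otimes a)=[g,a]$. For elements $x=\sum g_i\otimes f_i$ and $y=\sum\tilde g_l\otimes h_l$ of $\fg_2$ we have
$$\Phi([x,y])=\sum_i\Big[g_i,\sum_l[\tilde g_l,f_ih_l]\Big]+\sum_l\Big[\sum_i[g_i,f_ih_l],\tilde g_l\Big].$$
The inner sums project to zero in $\fa$, so they are central and $\Phi([x,y])=0$. By Lemma \ref{lem:g2}, $\Phi$ factors through $\fg/\fg_2=(A\otimes A)/I^2$. We obtain a bilinear map $\psi:A\times A\to\widehat\fa$ that vanishes on $I^2$ and satisfies $\psi(\bar g,a)=[g,a]$. In particular, $\psi(a,b)=a\wedge b$ for $a,b\in\fa$.

We claim that $\psi$ is a $2$-cocycle of $A$. It is skew-symmetric, since $A\otimes A=\fa\otimes\fa+I^2$ by Lemma \ref{lem:deep}. Fix $c\in A$ and consider the map
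$$a\otimes b\mapsto\psi(a,[b,c])-\psi([a,b],c)+\psi([a,c],b).$$
It vanishes on $\fa\otimes A$, because $\widehat\fa$ is an $A$-module. It vanishes on $I^3$, because $\ad c$ is a differential operator of order one. By \eqref{eq:dense}, it is zero.

Hence $\psi=\phi\circ\theta$ for a linear map $\phi:Q_2(A)\to\widehat\fa$. The homomorphism $\widehat\fa\to Q_2(A)$, $a\wedge b\mapsto\theta(a,b)$, is onto by Lemma \ref{lem:deep} and has $\phi$ as a left inverse. So it is an isomorphism.
\end{proof}

\section{Poisson brackets, symplectic and contact varieties}

Write $(\alpha,f)$ for the form $t^w(\alpha+f\tau)\in\Omega^1_w$. Suppose that $A$ is a Poisson superalgebra. Let $\delta_A$ be the differential \eqref{eq:delta} of $A$ itself, and put $\pi(a\,db\,dc)=a[b,c]$. Then $\delta(\alpha,f)=t^{w-1}\delta_A\alpha$. Evaluating $d(at^w)$, $\delta(t^{w+1}\beta)$ and $\delta(t^w\alpha\,dt)$, we find that $\cB_w$ is spanned by
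\begin{equation}\label{eq:Poisson}
(da,wa),\quad(\delta_A\beta,\pi(\beta)),\quad(0,\delta_A\alpha);\qquad a\in A,\ \alpha\in\Omega^1_A,\ \beta\in\Omega^2_A.
\end{equation}

\begin{theorem}\label{thm:Poisson}
Let $A$ be a Poisson superalgebra with $A=[A,A]$. Then
$$\delta_A:\Omega^1_A/\delta_A\Omega^2_A\to A,\qquad[\alpha,\beta]=\delta_A\alpha\;d(\delta_A\beta),$$
is the universal central extension of $A$. For every $n\geq0$, the space $H^2(K'(A:n))$ is dual to the first Poisson homology of $A$.
\end{theorem}
\begin{proof}
By \eqref{eq:Poisson}, $\cB_w$ contains every form $(0,f)$. Also $dA\subseteq\delta_A\Omega^2_A$, since $d[a,b]=-\delta_A(da\,db)$. Thus $Q_w(A)=\Omega^1_A/\delta_A\Omega^2_A$ for all $w$. By Theorem \ref{thm:main}, it remains to show that $\rho(A)=\infty$.

Suppose that $\rho_\fp=r<\infty$. Let $K$ be an algebraic closure of $A/\fp$, and let $\widetilde A$ be the completion of $A\otimes K$ at the kernel of $A\otimes K\to K$. If $r>0$, there is an odd element $x$ such that $u=[x,x]$ is invertible in $\widetilde A$. The Jacobi identity gives $[u,x]=0$, so $\xi=u^{-1/2}x$ satisfies $[\xi,\xi]=1$. The derivation $\ad\xi$ has square zero and sends $\xi$ to $1$. Hence $\widetilde A=C\oplus C\xi=C\otimes G(1)$, where $C=\Ker\ad\xi$ is a closed Poisson subalgebra.

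Repeating this step inside $C$, we reach $\widetilde A=C_r\otimes G(r)$ with $[C_r,C_r]$ contained in the maximal ideal. This gives a Poisson homomorphism $A\otimes K\to K\otimes G(r)$. Its image contains $r$ odd elements with an invertible Gram matrix, so it is onto. But $G(r)$ is not perfect, as $\xi_1\cdots\xi_r$ is not a sum of brackets. This contradicts $A=[A,A]$.
\end{proof}

In the next theorem, $H^i(X)$ denotes algebraic de Rham cohomology.

\begin{theorem}\label{thm:smooth}
Let $A$ be the coordinate ring of a smooth affine variety $X$, and let $m\geq1$, $n\geq0$.

(1) Suppose that $\dim X=2m$ and that the bracket comes from a symplectic form $\omega$. Then $H^2(K'(A:n))$ is dual to $H^{2m-1}(X)$ for $n\neq2m+4$. For $n=2m+4$ it is dual to
$$H^{2m-1}(X)\oplus H^{2m}(X)/[\omega]H^{2m-2}(X).$$

(2) Suppose that $\dim X=2m+1$ and that the bracket comes from a contact form. Then $H^2(K'(A:n))=0$ for $n\neq2m+4$. For $n=2m+4$ it is dual to $H^{2m}(X)\oplus H^{2m+1}(X)$.
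\end{theorem}
\begin{proof}
In both cases $\rho(A)=\infty$, so we have to find $\cH_w(A)$ for $w=2-n/2$. The value $n=2m+4$ corresponds to $w=-m$. We use the following fact from \cite{Bry}. On a symplectic variety of dimension $2N$, the symplectic star operator is an isomorphism from $i$-forms to $(2N-i)$-forms. Up to signs, it turns $\delta$ into $d$, and contraction with the Poisson bivector into multiplication by the symplectic form.

(1) Choose the sign of $\omega$ so that $\pi(\omega)=m$. Then $\delta_A(a\omega)=-da$, and the first generator in \eqref{eq:Poisson} may be replaced by $(0,(w+m)a)$. So $(\alpha,f)\mapsto\alpha$ maps $\cH_w(A)$ onto the first Poisson homology of $A$, which is $H^{2m-1}(X)$. The kernel is zero for $w\neq-m$. For $w=-m$ it is the quotient of $A/[A,A]$ by the elements $\pi(\beta)$ with $\delta_A\beta=0$, that is, $H^{2m}(X)/[\omega]H^{2m-2}(X)$.

(2) Now $P$ is the coordinate ring of the symplectic variety $X\times\mathbb G_m$, whose symplectic form has weight $1$. The star operator raises the weight of an $i$-form by $m+1-i$. The de Rham cohomology of $P$ lies in weight $0$ and equals $H^\bullet(X)\oplus H^\bullet(X)\tau$. So the first Poisson homology of $P$ lies in weight $-m$ and equals $H^{2m+1}(X)\oplus H^{2m}(X)$. The zeroth homology lies in weight $-m-1$. Hence $P_{-m}\subseteq\{P,P\}$, and $dP_{-m}$ consists of boundaries.
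\end{proof}

\begin{remark}
By \cite[Theorem B]{MZZ2}, the universal central extension of $K'(A:n)$ is finitely presented if $A$ is finitely generated and $n\geq3$. The spaces in Theorem \ref{thm:smooth} are finite dimensional. So for these varieties $K'(A:n)$ itself is finitely presented when $n\geq3$.
\end{remark}

\section{Brackets of vector type}

\textit{In this section $[a,b]=a'b-ab'$ and, as in \cite[Section 6]{MZZ}, the derivation vanishes nowhere: $1\in A_{\bar0}'A_{\bar0}$.} Let $\iota$ be the contraction of forms with $D$, so that $\iota(a\,db)=ab'$.

\begin{theorem}\label{thm:vector}
The space $H^2(K'(A:n))$ is dual to
$$\begin{cases}
A/A'&\text{if }0\leq n\leq3,\\
A/A'\oplus A/A'\oplus\Ker D&\text{if }n=4,\\
\iota\Omega^2_A/\iota d\Omega^1_A&\text{if }n=6,\\
0&\text{if }n=5\text{ or }n\geq7.
\end{cases}$$
\end{theorem}

\begin{lemma}\label{lem:vector}
We have $\cH_0(A)\cong A/A'\oplus\Ker D$ and $\cH_{-1}(A)\cong\iota\Omega^2_A/\iota d\Omega^1_A$. All other spaces $\cH_w(A)$ are zero. Moreover, $E_3(A)\cong E_4(A)=A/A'$.
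\end{lemma}
\begin{proof}
There is an even form $\sigma$ with $\iota\sigma=1$. If $\iota\alpha=0$, then $\alpha=\iota(\sigma\alpha)$. So $\iota$ induces an isomorphism $\Omega^1_A/\iota\Omega^2_A\cong A$, and $E_3(A)=\Omega^1_A/(dA+\iota\Omega^2_A)\cong A/A'$.

From \eqref{eq:P} and \eqref{eq:delta} we get $\delta(\alpha,f)=(f'-w\,\iota\alpha)t^{w-1}$ and
$$\delta(t^{w+1}\beta)=-(w+1)(\iota\beta,0),\qquad\delta(t^w\alpha\,dt)=-(\iota d\alpha+d\iota\alpha,\;w\,\iota\alpha).$$
Hence $\cB_w$ is spanned by the forms $(da,wa)$, $(w+1)(\iota\beta,0)$ and $(\iota d\alpha,0)$. For $w\neq0$ it follows that
$$\cH_w(A)\cong\iota\Omega^2_A\big/\big((w+1)\iota\Omega^2_A+\iota d\Omega^1_A\big).$$
For $w=0$ we get $Q_0(A)\cong A/A'\oplus A$, where $\delta$ is zero on the first summand and acts as $D$ on the second.
\end{proof}

By Theorem \ref{thm:Kan}, the mixed part of $HC(\Kan(A\otimes G(m)))$ is therefore zero unless $m=1$ or $m=3$. In these two cases it is dual to $\cH_0(A)$ and to $\cH_{-1}(A)$. This supplies the description left open in \cite[Sections 6 and 7]{MZZ}.

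\begin{proof}[Proof of Theorem \ref{thm:vector}]
For $n\geq3$, combine Theorem \ref{thm:n3} and Lemma \ref{lem:vector}. Let $n\leq2$. For $x\in P_\lambda$, $y\in P_\mu$ and $a\in A$ we have $\{ax,y\}-\{x,ay\}=(\lambda+\mu)a'xy\,t^{-1}$. So $\{P_\lambda,P_\mu\}=P_{\lambda+\mu-1}$ whenever $\lambda+\mu\neq0$, and $K(A:n)$ is perfect.

We use $R$, $\fm$, $\eps$ from Section \ref{sec:scalars}, with the derivation $x'=(D\otimes1)x$. The elements $x'$ generate the unit ideal of $R$, and there is an even $e\in\fm$ with $\eps(e')=1$. The flip of the two tensor factors acts on $\fm^j/\fm^{j+1}$ as $(-1)^j$.

\vspace{0.5em}

\textit{Step 1: construction of cocycles.} Let $\lambda\in(A/A')^*$. The form $\lambda(a'b)$ is a bracket cyclic cocycle. By \eqref{eq:even} and Proposition \ref{prop:TKK}, a multiple of it gives a cocycle $\varphi_\lambda$ of $K'(A:3)\supseteq K(A:n)$ with $\varphi_\lambda(a\xi_1,b\xi_1)=2\lambda(a''b)$. The cocycle identity for $a\xi_1,\xi_1,b$ yields $\varphi_\lambda(a,b)=\lambda(a'''b)$. This form takes the value $6\lambda(b)$ on $e^3(1\otimes b)\in I^3$, while coboundaries vanish on $I^2$. So $\lambda\mapsto\varphi_\lambda$ embeds $(A/A')^*$ in $H^2(K(A:n))$.

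\vspace{0.5em}

\textit{Step 2: the restriction to $A$.} Let $\varphi$ be any cocycle of $K(A:n)$. By Lemma \ref{lem:order}(1), its restriction to $A$ vanishes on $[\fm^2,\fm^2]$. In $R$ we have
$$[fx,y]-[x,fy]=2f'xy,\qquad[xe,yz]+[ye,xz]=2xy(e'z-ez').$$
The first identity gives $\varphi(\fm^4)=0$. The second then gives $\varphi(xyz)=\varphi(xye\,\eps(z'))$ for $x,y,z\in\fm$. Applying this three times, we get $\varphi(u)=\lambda(\eps(u'''))$ for all $u\in\fm^3$, where $\lambda(b)=\frac16\varphi(e^3(1\otimes b))$.

The derivation $\Delta=D\otimes1+1\otimes D$ preserves $\fm$. The cocycle identity gives $\varphi(\Delta(a\otimes b))=\varphi([a,b],1)$, so $\varphi(\Delta\fm^3)=0$. Since $\eps((\Delta u)''')=D(\eps(u'''))$, we get $\lambda(A')=0$.

After subtracting $\varphi_\lambda$, we have $\varphi(\fm^3)=0$, and skew-symmetry gives $\varphi(\fm^2)=0$. As $\cH_2(A)=0$, the restriction of $\varphi$ to $A$ is now a coboundary. We may thus assume that $\varphi(A,A)=0$.

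\vspace{0.5em}

\textit{Step 3: the other diagonal components.} Fix $i$ and put $\gamma(a\otimes b)=\varphi(a\xi_i,b\xi_i)$. This form is symmetric. By the cocycle identity it vanishes on
$$(2a'c-ac')\otimes b+a\otimes(2b'c-bc').$$
Subtract the same expression with $(b,c)$ replaced by $(bc,1)$. We find that $\gamma$ vanishes on
$$\Theta(u,x)=2ux'-(u'+3\eps(u'))x$$
for $x\in R$ and $u=c\otimes1-1\otimes c$. Since $\Theta$ is $k$-bilinear, the same holds for all $u\in\fm$. If $u\in\fm^2$, then $\Theta(u,fx)-\Theta(fu,x)=3f'ux$. So $\gamma(\fm^2)=0$, and symmetry gives $\gamma(\fm)=0$. Finally $\Theta(e,x)\equiv-4x\bmod\fm$, so $\gamma=0$.

If $n=2$, then $A\xi_1\xi_2=[A\xi_1,A\xi_2]$, and the cocycle identity now gives $\varphi(A\xi_1\xi_2,A\xi_1\xi_2)=0$.

\vspace{0.5em}

\textit{Step 4: the remaining components.} By Steps 2 and 3, $\varphi$ is a sum of cocycles, each of which changes sign under one of the automorphisms $\xi_i\mapsto-\xi_i$. We may assume that $\varphi$ is such a cocycle. Write $K(A:n)=B+B\xi_i$ with $B\cong A\otimes G(n-1)$. Then $\varphi$ is determined by $\beta(a,b)=\varphi(a,b\xi_i)$, $a,b\in B$. The identity for $a\xi_i,b\xi_i,c\xi_i$ reads
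\begin{equation}\label{eq:beta}
\beta(ab,c)+\beta(bc,a)+\beta(ca,b)=0.
\end{equation}
Its special cases $\beta(a,b)+\beta(b,a)=-\beta(ab,1)$ and $\beta(1,a)=-2\beta(a,1)$ turn it into
$$\beta(ab,c)-\beta(a,bc)-\beta(b,ac)+\beta(1,abc)=0.$$
So $\beta$ vanishes on the square of the kernel of $B\otimes B\to B$. By Lemma \ref{lem:forms}(1) for $B$, we have $\beta(a,b)=\phi(at\,d(bt^{1/2}))$ for a functional $\phi$. Now \eqref{eq:beta} says that $\phi$ vanishes on exact forms. By Lemma \ref{lem:forms}(2), the identity for $a,b,c\xi_i$ says that $\phi$ factors through $Q_{3/2}(B)$. Since $\cH_{3/2}(B)\cong\cH_{2-n/2}(A)=0$, the functional $\phi$ factors through $\delta$. Hence $\varphi$ is a coboundary.
\end{proof}

\begin{example}\label{ex:Laurent}
Let $A=F[x^{\pm1}]$ and $D=d/dx$. Then $\dim H^2(K'(A:n))$ is $1$ for $n\leq3$, is $3$ for $n=4$, and is $0$ for $n\geq5$, as in \cite{KL}. Here $\rho(A)=0$, and for each $n\leq4$ the dimension exceeds $\dim\cH_{2-n/2}(A)$ by one. So the bound in Theorem \ref{thm:main} is sharp.
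\end{example}

\begin{example}
Let $A=F[x^{\pm1},y^{\pm1}]$ and $D=x\partial_x+cy\partial_y$ with $c\in F$. Then $\iota$ is injective on $\Omega^2_A$, so $\cH_{-1}(A)\cong\Omega^2_A/d\Omega^1_A\cong F$. Unlike $K(1:6)$, the superalgebra $K'(A:6)$ has a nontrivial central extension.
\end{example}

\begin{remark}
Let $A=A_{\bar0}$ be a simple contact algebra: the bracket is nonzero, and no proper nonzero ideal of $A$ is also a Lie ideal. The ideal $A\pi(A,A)$ is a Lie ideal, so either $\rho(A)=\infty$ or $\pi=0$. In the second case $AA'$ is a nonzero Lie ideal, so it equals $A$. Hence Theorems \ref{thm:main} and \ref{thm:vector} give $H^2(K'(A:n))$ for all $n\geq0$.

For non-simple algebras of small effective rank, further cocycles can occur when $n\leq2$. For instance, the Lie algebra of first order differential operators on $F[x^{\pm1}]$ is given by a contact bracket of effective rank $0$ on $F[x^{\pm1},y]/(y^2)$, and its second cohomology has dimension $3$ \cite{ACKP}. We do not obtain a general formula in this range.
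\end{remark}

\end{document}
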